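# Tail-free self-accelerating solitons beyond the single-component approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact self-accelerating solitons of microwave-coupled binary Bose-Einstein condensates have been known only for a reduced single-component equation, and only in a background field gradient. We remove each restriction in turn. For the full spin-orbit-coupled system without contact interactions, in one and two dimensions, we prove that there are solitons which accelerate forever and emit no radiation. The coupling constants and the acceleration are arbitrary, and small perturbations grow at most algebraically. These solitons become rigid only asymptotically, and we show that this is unavoidable. For the one-dimensional system without spin-orbit coupling, with arbitrary contact interactions, we construct exact two-soliton solutions that need no background field. Their constant accelerations are produced by the condensate itself.

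## I. Introduction

The free Schrödinger equation admits Airy waves, which accelerate without an applied force [1]. Their norm is infinite, and truncated versions gradually decay [2]. A soliton can accelerate and stay localized if it is placed in a linear potential [3]. Pulses with opposite effective masses can also accelerate together, as shown by approximations, simulations and experiment [4].

Another setting is a binary Bose-Einstein condensate whose components interact through a microwave (MW) field obeying the Poisson equation [5]. Qin, Liang, Malomed and Dong [6] added spin-orbit coupling (SOC) and reported tail-free self-accelerating solitons and vortices. In limiting cases they reduced the system to one Gross-Pitaevskii equation coupled to the Poisson equation. The reduced model is invariant under a passage to an accelerated frame.

That result has two limitations. First, SOC destroys the invariance. For the full system, Ref. [6] gives one-dimensional (1D) simulations over finite times, and its two-dimensional (2D) results concern the reduced model. Second, the transformation adds a uniform gradient to the MW potential, which supplies the momentum, as noted in the review [7]. Related studies address uniformly moving solitons in this model [8], and soliton motion driven by spin precession [9]. To our knowledge, neither limitation has been removed.

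The present work proves that self-accelerating solitons exist in the unreduced 1D and 2D systems with SOC of any strength. The reason is that the SOC field acting on the soliton grows like $t$, while the MW field at its position grows like $t^2$ and locks the pseudospin. We also obtain permanent acceleration with no background gradient, for a pair of solitons with opposite pseudospins.

We construct solutions backward from infinite time, following Merle [10]. The use of approximations of arbitrarily high order follows Krieger, Martel and Raphaël [11]; see also Ref. [12] on scalar solitons escaping from a potential. Here there is an additional difficulty: the potential is an unbounded matrix, and the energy has no lower bound. We therefore replace the usual energy argument by a duality estimate.

Section II formulates the model. Section III treats solitons with SOC, Sec. IV treats the pair, and Sec. V concludes.

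## II. The two-component system

In dimension $d=1,2$, the Poisson equation $\nabla^2H=-\gamma\Psi_\downarrow^*\Psi_\uparrow$, with $\gamma>0$, is solved by
$$H=a\cdot x-2G*(\Psi_\downarrow^*\Psi_\uparrow),\qquad G=\frac{\gamma}{4}|x|\ \ (d=1),\qquad G=\frac{\gamma}{4\pi}\ln|x|\ \ (d=2).\tag{1}$$
The constant vector $a$ is the background gradient. For $\Psi=(\Psi_\downarrow+\Psi_\uparrow,\ \Psi_\downarrow-\Psi_\uparrow)/\sqrt2$, the equations of Ref. [6] read, without approximation,
$$i\partial_t\Psi=\Big[\tfrac12p^2-KS(p)+(\Omega-a\cdot x)\tau_3+W(\Psi,\Psi)-\beta_+|\Psi|^2-\beta_-(\Psi^\dagger\tau_1\Psi)\tau_1\Big]\Psi,\tag{2}$$
$$S(p)=\begin{pmatrix}0&p_+\\p_-&0\end{pmatrix},\qquad W(f,g)=(G*\mathrm{Re}\,f^\dagger\tau_3g)\,\tau_3+\eta\,(G*\mathrm{Re}\,f^\dagger\tau_2g)\,\tau_2.\tag{3}$$
Here $p=-i\nabla$, the $\tau_j$ are Pauli matrices, $K$ is the SOC strength and $\Omega$ is the Rabi frequency. The contact coefficients are $\beta_\pm=(\beta_1\pm\beta_2)/2$. For a vector $b$ we write $b_\pm=b_1\pm ib_2$ in 2D and $b_\pm=b$ in 1D. The equations printed in Ref. [6] give $\eta=-1$. The convention of Refs. [7,8], which interchanges $H$ and $H^*$ in the coupling, gives $\eta=1$. Our results hold for both signs.

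We write $\|\cdot\|$ for the $L^2$ norm, with $\|\Psi\|=1$, and take the scalar product antilinear in its first argument. Further, $\mathcal S$ is the Schwartz space and $\|f\|_\Sigma=\|f\|_{H^1}+\|xf\|$. The potential satisfies
$$|W(f,g)|\lesssim(1+|x|)\|f\|\,\|g\|_\Sigma,\qquad|\nabla W(f,g)|^2\lesssim\|f\|\,\|f\|_{H^1}\|g\|\,\|g\|_{H^1}.\tag{4}$$
In 2D, these bounds follow from $H^1\subset L^4$ and $\int|f|^2/|x|\le2\|f\|\|\nabla f\|$. Contact terms will be kept only in 1D, so the nonlinearity is Lipschitz in $L^2$ on bounded subsets of $\Sigma$. The standard contraction argument [13] then gives a unique solution for as long as its $\Sigma$ norm stays bounded.

To pass to a moving frame, set
$$\Psi=e^{i[P(t)\cdot y+\theta(t)]}\Phi(y,t),\qquad y=x-X(t),\qquad q=-i\nabla_y.\tag{5}$$
Apart from the unchanged contact terms, Eq. (2) becomes $i\partial_t\Phi=\mathcal H_\Phi\Phi$, with
$$\mathcal H_\Phi=\tfrac12q^2+(P-\dot X)\cdot q+(\dot P-a)\cdot y+c+(B+a\cdot y)(1-\tau_3)-KS(P+q)+W(\Phi,\Phi).\tag{6}$$
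Here $B=a\cdot X-\Omega$. The real function $c=\dot\theta+P^2/2-P\cdot\dot X-B$ can be chosen freely through $\theta$.

The possible motions are restricted by the Ehrenfest relations
$$\frac{d\langle p\rangle}{dt}=a\langle\tau_3\rangle,\qquad\frac{d\langle x\rangle}{dt}=\langle p\rangle-K\langle\nabla_pS\rangle,\tag{7}$$
in which the internal forces cancel because $G$ is even. Thus, *for $a=0$, the center-of-mass velocity never changes by more than $2|K|$*. A single soliton needs the gradient to accelerate uniformly forever.

Moreover, *for $K\ne0$, no accelerating solution has a time-independent $\Phi$*. For such a solution, Eq. (7) would make $P-\dot X$ constant and give $\ddot X=\dot P=a\langle\tau_3\rangle\neq0$. Differentiating the equation for $\Phi$ once and twice in time then yields
$$[\dot c+\dot B(1-\tau_3)-KS(\dot P)]\Phi=0,\qquad[\ddot c+\ddot B(1-\tau_3)]\Phi=0.$$
Since $\ddot B=a^2\langle\tau_3\rangle\ne0$, the second relation makes one component vanish. The first then makes the other vanish.

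## III. Self-accelerating solitons with spin-orbit coupling

In this section $\beta_\pm=0$. The limiting profile is the quiescent soliton $Q$, which minimizes $\|\nabla Q\|^2+\int(G*Q^2)Q^2$ at $\|Q\|=1$. In both dimensions there is a positive, radially decreasing minimizer [14]. It obeys
$$hQ=0,\qquad h=\tfrac12q^2+U-\mu\ge0,\qquad U=G*Q^2.$$
The potential $U$ tends to infinity and has bounded derivatives. Hence $h$ has compact resolvent and $Q\in\mathcal S$.

**Theorem 1.** *Let $d=1$ or $2$, and let $K$, $\Omega$, $\gamma>0$, $a\ne0$ and $V\perp a$ be arbitrary. Put $\kappa=Ka_-/a^2$ and $k=2K^2a/a^2$. For some $T_0$, Eq. (2) has an exact unit-norm solution (5) on $t\ge T_0$ with*
$$X=\tfrac12at^2+Vt+O(t^{-1}),\qquad\ddot X=a+O(t^{-3}),\qquad P=\dot X+k/t,\qquad c=K^2-\mu+O(t^{-2}),\tag{8}$$
$$\Phi=\begin{pmatrix}Q\\ \kappa Q/t\end{pmatrix}+O(t^{-2})\quad\text{in }\mathcal S.\tag{9}$$
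*There are also constants $C,m$ with the following property. If another solution $\tilde\Phi$, written in the same frame, has $\|\tilde\Phi-\Phi\|_\Sigma\le\delta$ at a time $t_0\ge T_0$, then*
$$\|\tilde\Phi(t)-\Phi(t)\|_\Sigma\le C\delta t^m\quad\text{for all }t\ge t_0\text{ with }C\delta t^{m+2}\le1.\tag{10}$$

By Eq. (9), the soliton decays faster than any power of $|y|$, uniformly in time, so it has no tail and sheds no radiation. In 2D with $V\ne0$, its path approaches a parabola. Equation (10) excludes exponential instability. The rest of this section proves the theorem.

### A. The quiescent soliton

Define $\Gamma f=Q\,G*(Qf)$. This operator is symmetric, and it maps $L^2$ boundedly into $H^2$ with any polynomial weight. The scalar linearized equation is
$$i\partial_t\zeta=\mathcal L\zeta\equiv h\zeta+2\Gamma\,\mathrm{Re}\,\zeta.\tag{11}$$
Put $L_+=h+2\Gamma$ and $\rho=2Q+y\cdot\nabla Q$. Translations give $L_+\nabla Q=0$. The scaling $Q\to\lambda^2Q(\lambda y)$ gives $L_+\rho\propto Q$, and $\langle Q,\rho\rangle=2-d/2\neq0$. Since $Q$ is a minimizer, $L_+\ge0$ on $Q^\perp$. We need three further properties.

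**(a)** *If a real function $f\perp Q$ has $L_+f\propto Q$, then $f$ is a combination of the $\partial_jQ$.*

The argument adapts those of Ref. [15]. In each sector of angular momentum $l\ge1$, the kernel of $\Gamma$ is negative. In 2D it is proportional to $-l^{-1}(r_</r_>)^lQQ$, and in the odd 1D sector to $-r_<QQ$, where $r_<$ and $r_>$ are the smaller and larger radius. By the Perron-Frobenius theorem, the lowest eigenvalue of $L_+$ in the sector is simple and has a positive eigenfunction. For $l=1$ this eigenfunction is $-Q'$, with eigenvalue zero. The lowest eigenvalue increases strictly with $l$, since both the centrifugal term and the kernel do.

For radial $f$, subtract a multiple of $\rho$ so that the difference, written $Q\varphi$, vanishes at the origin. Let $Z$ be $G*(Q^2\varphi)$ minus its value at the origin. Then, for some constant $b$,
$$\nabla\cdot(Q^2\nabla\varphi)=Q^2(4Z+b),\qquad\nabla^2Z=\tfrac\gamma2Q^2\varphi,\qquad\varphi(0)=Z(0)=0.$$
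If $b>0$, both $\varphi$ and $Z$ increase with the radius, so $Q^2(4Z+b)>0$ everywhere. This is impossible, because its integral is $-2\langle Q,h(Q\varphi)\rangle=0$. Changing the sign of $\varphi$ excludes $b<0$. Hence $b=0$, and uniqueness for the radial equations gives $\varphi=0$. Thus $f\propto\rho$, and $f\perp Q$ forces $f=0$.

**(b)** *Let $F\in\mathcal S$ satisfy $\langle Q,\mathrm{Im}F\rangle=0$. Then*
$$\mathcal Lz+(b\cdot y+b_0)Q=F\tag{12}$$
*has a solution $z\in\mathcal S$, $b\in\mathbb R^d$, $b_0\in\mathbb R$, with any prescribed value of $\langle Q,\mathrm{Re}\,z\rangle$. If $\mathrm{Re}F$ is even, then $b=0$.*

The imaginary part is solvable because $Q$ spans the kernel of $h$. In the real part, orthogonality to $\nabla Q$ fixes $b$. Property (a) and the Fredholm alternative then solve the equation projected on $Q^\perp$, and $b_0$ absorbs the component along $Q$. The confining potential and elliptic regularity give $z\in\mathcal S$.

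For the third property, introduce the form $\omega(f,g)=\mathrm{Im}\langle f,g\rangle$, which Eq. (11) conserves, and the real spaces
$$\mathcal V_0=\mathrm{span}\{iQ,\partial_jQ\},\qquad\mathcal V_1=\mathrm{span}\{\rho,iy_jQ\},\qquad\mathcal Z=\{\zeta\in\mathcal S:\omega(\zeta,\mathcal V_0)=0\}.$$
Elements of $\mathcal V_0$ are stationary, and $-i\mathcal L\mathcal V_1\subset\mathcal V_0$. The form $\omega$ vanishes on each $\mathcal V_j$ and pairs the two spaces nondegenerately. Hence $\mathcal V_0\subset\mathcal Z$ and $\mathcal S=\mathcal Z\oplus\mathcal V_1$. Define
$$\|\zeta\|_t=\|\zeta\|_{H^2}+\|U\zeta\|+t^{-2}\|y^2\zeta\|.$$
Integration by parts gives
$$\|y\zeta\|+\big\||y|\nabla\zeta\big\|\lesssim\big(\|y^2\zeta\|\,\|\zeta\|_{H^2}\big)^{1/2}+\|\zeta\|\lesssim t\|\zeta\|_t.\tag{13}$$

**(c)** *Solutions of Eq. (11) in $\mathcal Z$ obey $\|\zeta(t)\|_t\lesssim\|\zeta(s)\|_s$ for $s,t\in[T,2T]$, uniformly in $T\ge1$.*

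As in Ref. [16], split $\zeta$ into a stationary part in $\mathcal V_0$ and a part $\omega$-orthogonal to $\mathcal V_0\oplus\mathcal V_1$. On the latter subspace, the conserved form $\mathrm{Re}\langle\zeta,\mathcal L\zeta\rangle$ is strictly positive by (a). By compactness, it is equivalent to $\|(h+1)^{1/2}\zeta\|^2$. Applying this also to the solution $\partial_t\zeta$ shows that the flow is uniformly bounded in the norm $\|(h+1)^{3/2}\zeta\|$.

By interpolation, the flow is bounded in the norm $\|(h+1)\zeta\|$, which is equivalent to $\|\zeta\|_{H^2}+\|U\zeta\|$. Finally, $\big|\frac d{dt}\|y^2\zeta\|\big|\lesssim\||y|\nabla\zeta\|+\|\zeta\|$. Together with Eq. (13), this allows at most quadratic growth of $\|y^2\zeta\|$, which proves (c).

### B. The expansion in inverse powers of time

We seek an approximate solution $R=(u,v)$ with $P=\dot X+k/t$. Its residual is $E=(E_1,E_2)=\mathcal H_RR-i\partial_tR$. In this subsection, all orders of magnitude are meant in $\mathcal S$.

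Start with $X=at^2/2+Vt$, $c=K^2-\mu$, $u=Q$ and $v=v_1/t+v_2/t^2+v_3/t^3$. Since $2B=a^2t^2-2\Omega$, the terms of orders $t$, $1$ and $t^{-1}$ in $E_2$ are removed by
$$v_1=\kappa Q,\qquad v_2=\frac{K}{a^2}(V+q)_-Q,\qquad v_3=-\frac{2\kappa}{a^2}(a\cdot y)Q+\text{an even function}.$$
In $E_1$, the term of order $1$ vanishes because $Ka_+\kappa=K^2$. The coefficient of $t^{-1}$ is
$$k\cdot qQ-\frac{2K^2}{a^2}\,a\cdot(V+q)Q=0.$$
The odd part of the coefficient of $t^{-2}$ is
$$-k\cdot yQ+\frac{2K^2}{a^2}(a\cdot y)Q-\frac{2K^2}{a^2}V\cdot qQ=\frac{2iK^2}{a^2}V\cdot\nabla Q,\tag{14}$$
which is purely imaginary. We have obtained, for $n=2$,
$$E=O(t^{-n}),\qquad\|R\|^2=1+O(t^{-n}).\tag{15}$$

Suppose that Eq. (15) holds for some $n\ge2$, with all quantities finite sums of powers of $t$. Let $F$ be the coefficient of $t^{-n}$ in $E_1$. The identity $\frac d{dt}\|R\|^2=-2\,\mathrm{Im}\langle R,E\rangle$ gives $\langle Q,\mathrm{Im}F\rangle=0$. Add the corrections
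$$\delta u=t^{-n}z,\qquad\delta v=t^{-n-1}(\kappa z+\lambda Q)+t^{-n-2}z',\qquad\delta X=t^{2-n}\xi,\qquad\delta c=t^{-n}c_n,$$
where $\lambda=[K(2-n)\xi_--2\kappa\,a\cdot\xi]/a^2$. With this $\lambda$, no term of order $t^{1-n}$ appears in $E_2$. The coefficient $F$ changes by
$$\mathcal Lz+\big[(n-1)(n-2)\,\xi\cdot y+c_n+(n-1)k\cdot\xi\big]Q.$$

By (b), we can choose $z$, $\xi$ and $c_n$ to cancel both $F$ and the $t^{-n}$ term of $\|R\|^2$. For $n=2$ we take $\xi=0$, which is allowed because $\mathrm{Re}F$ is even by Eq. (14). Lastly, $z'$ adds $a^2z't^{-n}$ to $E_2$ and only $O(t^{-n-1})$ to $E_1$, so we use it to cancel the $t^{-n}$ term of $E_2$. This gives Eq. (15) with $n+1$.

By Borel's lemma, there are smooth functions of $1/t$ with the resulting asymptotic series. We thus have a frame satisfying Eq. (8) and a function $R$ of the form (9), with
$$E=O(t^{-\infty}),\qquad\|R\|=1+O(t^{-\infty}).\tag{16}$$
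Here $O(t^{-\infty})$ means $O(t^{-M})$ for every $M$.

### C. Perturbations of the moving soliton

This subsection uses only the frame (8) and the fact that $R$ has the form (9). The full linearized equation with a source $e$ is
$$i\partial_tr=\mathbb Lr+e,\qquad\mathbb Lr=\mathcal H_Rr+2W(R,r)R.\tag{17}$$

*Approximate solutions.* We first turn solutions of Eq. (11) into approximate solutions of Eq. (17). Let $D=2(B+a\cdot y-U)$. Take a smooth cutoff $\chi=\chi(y/t^2)$, equal to one near the origin, with support so small that $D\ge a^2t^2/2$ on it for large $t$. Define the real-linear map $\mathcal A\zeta=(z,w)$ by
$$z=\chi\zeta,\qquad w=D^{-1}\big[K(P+q)_-z+g/t\big],$$
$$g=-K^2\kappa z-2i\eta(\mathrm{Im}\,\kappa)Uz+4(\kappa-i\eta\,\mathrm{Im}\,\kappa)\,\chi\Gamma\,\mathrm{Re}\,z.$$
We claim that every solution $\zeta\in\mathcal S$ of Eq. (11) satisfies
$$\|(i\partial_t-\mathbb L)\mathcal A\zeta\|\lesssim t^{-2}\|\zeta\|_t.\tag{18}$$

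To verify this, let $\simeq$ denote equality up to terms of $L^2$ norm $O(t^{-2}\|\zeta\|_t)$. We use Eq. (13) throughout. On the support of $\chi$, we have $|y|+|U|\lesssim t^2$ and $\partial_tD^{-1}=O(t^{-3})$. The first two spatial derivatives of $D^{-1}$ are $O(t^{-4})$, and
$$D^{-1}=\frac1{a^2t^2}\left[1-\frac{2a\cdot y}{a^2t^2}+O\Big(\frac{1+|U|}{t^2}+\frac{y^2}{t^4}\Big)\right].\tag{19}$$
In particular, $z\simeq\zeta$ and $w\simeq\kappa z/t$. Substituting Eqs. (8) and (9) in $\mathbb L$ gives
$$(\mathbb L\mathcal A\zeta)_1\simeq\Big(h+K^2+\frac{k\cdot q}t-\frac{k\cdot y}{t^2}\Big)z+2\Gamma\mathrm{Re}\,z-K(P+q)_+w,$$
$$(\mathbb L\mathcal A\zeta)_2\simeq(h+K^2+D)w-K(P+q)_-z+\frac1t\Big[2i\eta(\mathrm{Im}\,\kappa)Uz+(4i\eta\,\mathrm{Im}\,\kappa-2\kappa)\Gamma\mathrm{Re}\,z\Big].$$

Put $Y=i\partial_t-h$. Then
$$Yz=2\chi\Gamma\mathrm{Re}\,\zeta+\big(i\partial_t\chi+\tfrac12\nabla^2\chi\big)\zeta+\nabla\chi\cdot\nabla\zeta\simeq2\Gamma\mathrm{Re}\,z.$$
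Since $P^2=a^2t^2+O(1)$, Eq. (19) gives
$$K(P+q)_+w\simeq K^2D^{-1}(P+q)^2z\simeq\Big(K^2+\frac{k\cdot q}t-\frac{k\cdot y}{t^2}\Big)z.$$
These two relations prove the first component of Eq. (18).

For the second component, note that $\nabla Yz$, $[Y,(P+q)_-]z$ and $Yg$ have norms $O(\|\zeta\|_t)$. For $Yg$ this uses $Y(Uz)=UYz+\nabla U\cdot\nabla z+\frac12z\nabla^2U$. The terms with derivatives of $D^{-1}$ are $\simeq0$. Therefore
$$Yw\simeq KP_-D^{-1}Yz\simeq\frac{2\kappa}t\Gamma\mathrm{Re}\,z.$$
The definition of $g$ now cancels all remaining terms of order $1/t$, which proves Eq. (18).

*The growth estimate.* Define
$$|r|_t=\sup\{|\omega(\mathcal A\zeta,r)|:\ \zeta\in\mathcal Z,\ \|\zeta\|_t\le1\},\qquad\mathcal N(t)=\|r(t)\|+t\,|r(t)|_t.$$
Then $\|r\|\le\mathcal N\lesssim t\|r\|$. We prove that solutions of Eq. (17) obey
$$\mathcal N(t)\lesssim\mathcal N(s)+T\Big|\int_s^t\|e\|\,dt'\Big|,\qquad s,t\in[T,2T],\tag{20}$$
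with a constant independent of $T$, for $T$ large.

The operator $\mathbb L$ is symmetric with respect to $\mathrm{Re}\langle\cdot,\cdot\rangle$. For any solution $\zeta$ of Eq. (11), Eq. (18) therefore implies
$$\Big|\frac d{dt}\omega(\mathcal A\zeta,r)\Big|\lesssim\|\zeta\|_t\big(t^{-2}\|r\|+\|e\|\big).\tag{21}$$
Integrating this and using (c), we obtain
$$|r(t)|_t\lesssim|r(s)|_s+\Big|\int_s^t\big(T^{-2}\|r\|+\|e\|\big)dt'\Big|.\tag{22}$$

It remains to estimate $\|r\|$. Put $\Theta=|r|_t+\|r\|/t+\|e\|$, and split off the phase and translation modes:
$$r=\mathcal A\sigma+f,\qquad\sigma(t)\in\mathcal V_0,\qquad\omega(\mathcal A\mathcal V_1,f)=0.$$
The definition of $\mathcal A$ gives
$$\omega(\mathcal A\zeta,\mathcal A\zeta')=\omega(\zeta,\zeta')+O(t^{-2})\|\zeta\|_t\|\zeta'\|_t.\tag{23}$$
So the splitting is well defined, and $\|r\|$ is comparable to $\|\sigma\|+\|f\|$. For fixed $\zeta,\zeta'\in\mathcal S$, the time derivative of Eq. (23) is also $O(t^{-2})$.

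A solution of Eq. (11) starting at $\psi\in\mathcal V_1$ drifts linearly along $\mathcal V_0\subset\mathcal Z$. Hence Eq. (21) gives $|\frac d{dt}\omega(\mathcal A\psi,r)|\lesssim\Theta$ for fixed $\psi$. These quantities determine $\sigma$, so, using Eq. (18),
$$\|\dot\sigma\|\lesssim\Theta,\qquad\|(i\partial_t-\mathbb L)f\|\lesssim\Theta.\tag{24}$$
Decomposing an arbitrary $\zeta$ in $\mathcal Z\oplus\mathcal V_1$ and using Eq. (23) gives $|\omega(\mathcal A\zeta,f)|\lesssim\Theta\|\zeta\|_t$. Since $\mathcal A\zeta=(\zeta,0)+O(\|\zeta\|_t/t)$ in $L^2$, it follows that
$$|\omega(\zeta,f_1)|\lesssim\Theta\|\zeta\|_t.\tag{25}$$

The operator $\mathcal H_R$ is Hermitian, and
$$2W(R,f)R=(2\Gamma\mathrm{Re}f_1,\ 2i\eta\Gamma\mathrm{Im}f_2)+O(\|f\|/t).$$
Therefore
$$\frac d{dt}\|f\|^2=-4\omega(\Gamma\mathrm{Re}f_1,f_1)+4\eta\langle\mathrm{Re}f_2,\Gamma\mathrm{Im}f_2\rangle+O(\Theta\|f\|).\tag{26}$$
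The first term is $O(\Theta\|f\|)$ by Eq. (25), because $\|\Gamma\mathrm{Re}f_1\|_t\lesssim\|f\|$.

The second term oscillates rapidly, and we remove it with $J=\langle\mathrm{Im}f_2,\Gamma\mathrm{Im}f_2\rangle$. Pair the equation for $f_2$ with $\Gamma\mathrm{Im}f_2$, moving derivatives and powers of $y$ onto the latter. All terms other than $2Bf_2$ then contribute $O(t\|f\|^2+\Theta\|f\|)$, so
$$\dot J=-4B\langle\mathrm{Re}f_2,\Gamma\mathrm{Im}f_2\rangle+O(t\|f\|^2+\Theta\|f\|).$$
Since $B\sim a^2t^2/2$ and $\dot B=O(t)$, the quantity $\|f\|^2+\eta J/B$ is comparable to $\|f\|^2$ and has derivative $O(\Theta\|f\|)$. Together with Eq. (24), this gives
$$\|r(t)\|\lesssim\|r(s)\|+\Big|\int_s^t\Theta\,dt'\Big|.$$
Adding $T$ times Eq. (22) yields
$$\mathcal N(t)\lesssim\mathcal N(s)+\Big|\int_s^t(\mathcal N/T+T\|e\|)\,dt'\Big|.$$
Gronwall's inequality on an interval of length $T$ proves Eq. (20).

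### D. The exact solution

Let $\Phi_n$ solve the full equation with $\Phi_n=R$ at $t=n$, and put $r=\Phi_n-R$. It satisfies Eq. (17) with
$$e=E+W(r,r)R+[2W(R,r)+W(r,r)]r.$$
We follow it backward in time for as long as
$$\|r\|_\Sigma\le t^{-2}.\tag{27}$$
By Eq. (4), $\|e\|\le\|E\|+Ct^{-2}\|r\|$. Gronwall's inequality absorbs the last term in Eq. (20), giving
$$\mathcal N(t)\le2^\nu\Big[\mathcal N(s)+T^2\sup_{[T,2T]}\|E\|\Big],\qquad s,t\in[T,2T],\tag{28}$$
with a fixed $\nu\ge1$. Iterating over dyadic intervals from $\mathcal N(n)=0$ and using Eq. (16), we find $\|r\|=O(t^{-\infty})$ uniformly in $n$.

For stronger norms, write the equation as
$$i\partial_tr=\mathcal H_{\Phi_n}r+[2W(R,r)+W(r,r)]R+E,$$
and let $\|r\|_{j,l}=\sum_{|\alpha|\le l}\|(1+y^2)^{j/2}\partial^\alpha r\|$. The large terms $B(1-\tau_3)$ and $KS(P)$ commute with weights and derivatives. Commuting a derivative with the potential removes that derivative. Commuting a weight with the kinetic terms trades one power of $y$ for at most one derivative. With Eq. (4), and Young's inequality for the derivatives of $W(R,r)$, we get
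$$\Big|\frac d{dt}\|r\|_{0,l}\Big|\lesssim(1+\|r\|_{0,l})\|r\|_{0,l-1}+\|E\|_{0,l}\qquad(l\ge1),\tag{29}$$
$$\Big|\frac d{dt}\|r\|_{j,l}\Big|\lesssim\|r\|_{j-1,l+1}+\|r\|_{j,l-1}+\|E\|_{j,l}\qquad(j\ge1).\tag{30}$$
Here $\|r\|_{j,-1}=0$. Beyond Eq. (27), the constants depend only on bounds for $\|r\|_{0,l-1}$ in Eq. (29) and for $\|r\|_{0,l}$ in Eq. (30).

The cases $(j,l)=(0,1)$ and $(1,0)$ give $\|r\|_\Sigma=O(t^{-\infty})$. This improves Eq. (27), which therefore holds on $[T_0,n]$ with $T_0$ independent of $n$. Induction on $j$, and on $l$ at fixed $j$, then gives $r=O(t^{-\infty})$ in $\mathcal S$, uniformly in $n$. By the Arzelà-Ascoli theorem, a subsequence of $\Phi_n$ converges to an exact solution $\Phi=R+O(t^{-\infty})$ on $[T_0,\infty)$. It satisfies Eq. (9), and its conserved norm equals one by Eq. (16).

Finally, use $\Phi$ itself in place of $R$, so that $E=0$, increasing $T_0$ if necessary. For $r=\tilde\Phi-\Phi$ we have $\mathcal N(t_0)\lesssim t_0\delta$. Forward iteration of Eq. (28) gives $\|r\|\lesssim\delta t^\nu$, and Eqs. (29) and (30) give $\|r\|_\Sigma\lesssim\delta t^{\nu+2}$. These bounds persist as long as they imply Eq. (27). This proves Eq. (10) with $m=\nu+2$ and completes the proof of Theorem 1.

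## IV. Solitons accelerated by their own field

We now set $d=1$ and $K=a=0$, with arbitrary $\Omega$ and $\beta_\pm$. The center of mass cannot accelerate, by Eq. (7). However, solitons with opposite pseudospins repel each other with a force independent of their distance.

Choose norms $N_1,N_2>0$ with $N_1+N_2=1$. Let $Q_j$ be an even positive solution of
$$-\tfrac12Q_j''+(G*Q_j^2)Q_j-\beta_+Q_j^3=\mu_jQ_j,\qquad\|Q_j\|^2=N_j.$$
The minimization argument of Ref. [14] provides one, since the added quartic energy is invariant under rearrangement and bounded by $C\|Q_j\|^3\|Q_j'\|$. Define
$$X_1=\frac{\gamma N_2}8t^2,\qquad X_2=-\frac{\gamma N_1}8t^2,\qquad\ell=X_1-X_2=\frac\gamma8t^2,$$
$$R_j=e^{i[\dot X_j(x-X_j)+\theta_j]}Q_j(x-X_j),\qquad\dot\theta_j=\tfrac12\dot X_j^2+\tfrac\gamma4N_{3-j}\,\ell+(-1)^j\Omega-\mu_j.$$

**Theorem 2.** *Let $\Lambda=\gamma^2\sqrt{N_1N_2}/48$. Equation (2) has an exact solution on some interval $[T_0,\infty)$ such that, for every $\epsilon>0$,*
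$$\|\Psi-(R_1,R_2)\|_\Sigma\le C_\epsilon e^{-(\Lambda-\epsilon)t^3}.\tag{31}$$

We first estimate the residual $E$ of $R=(R_1,R_2)$. Jensen's inequality gives $G*Q_j^2\ge\gamma N_j|y|/4$. By the comparison principle, for every $\epsilon>0$,
$$|Q_j|+|Q_j'|\lesssim e^{-(1-\epsilon)\phi_j(y)},\qquad\phi_j(y)=\tfrac23\sqrt{\gamma N_j/2}\,|y|^{3/2}.$$
The function $R_1$ solves its scalar equation exactly if the partner's potential $G*|R_2|^2$ is replaced by $\gamma N_2(x-X_2)/4$. The difference between these potentials is
$$\frac\gamma2\int_x^\infty(x'-x)|R_2(x')|^2dx',$$
and the same holds for $R_2$ by reflection. All other residual terms contain a product of $R_1$ and $R_2$ at the same point. Every term is therefore controlled by
$$\min_y\,[\phi_1(y)+\phi_2(\ell-y)]=\tfrac23\sqrt{\gamma N_1N_2/2}\;\ell^{3/2}=\Lambda t^3,$$
where the minimum is attained at $y=N_2\ell$. Consequently
$$\|E\|_\Sigma+|\langle R_1,R_2\rangle|\le C_\epsilon e^{-(\Lambda-\epsilon)t^3}.\tag{32}$$

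Let $\Psi_n$ solve Eq. (2) with $\Psi_n=R$ at $t=n$, and put $r=\Psi_n-R$. As long as $\|r\|_\Sigma\le t^{-2}$, Eq. (4) and the embedding $H^1\subset L^\infty$ give
$$\frac d{dt}\|r\|^2=4\,\mathrm{Im}\langle r,W(R,r)R\rangle+O(\|r\|^2+\|r\|\|E\|).$$
The first term is a sum of double integrals, each containing factors $R_i(x)$ and $R_j(x')$. In each, replace $G(x-x')$ by $\gamma|X_i-X_j|/4$. The error in the kernel is $O(|x-X_i|+|x'-X_j|)$, which contributes $O(\|r\|^2)$. What remains is
$$\gamma\ell\;\mathrm{Im}\big[\eta\langle r_2,R_1\rangle\langle r_1,R_2\rangle-\langle r_1,R_1\rangle\langle r_2,R_2\rangle\big].$$
By Eq. (32), the functions $R_j/\sqrt{N_j}$ are orthonormal up to a superexponentially small error. Bessel's inequality bounds the last expression in modulus by $(\frac12\gamma\ell\sqrt{N_1N_2}+C)\|r\|^2$. Hence
$$\Big|\frac d{dt}\|r\|\Big|\le\Big(\tfrac32\Lambda t^2+C\Big)\|r\|+C\|E\|.$$

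Errors can thus be amplified by $e^{\Lambda t^3/2}$, but this exponent is only half of the decay exponent in Eq. (32). For $\epsilon<\Lambda/2$,
$$\|r(t)\|\lesssim\int_t^ne^{\Lambda(s^3-t^3)/2+C(s-t)}\|E(s)\|\,ds\lesssim e^{-(\Lambda-\epsilon)t^3}.$$
Applying $\partial_x$ and $x$ to the equation for $r$, and using Eq. (4), gives
$$\Big|\frac d{dt}\|r\|_\Sigma\Big|\lesssim\|r\|_\Sigma+t^6\|r\|+\|E\|_\Sigma.$$
So $r$ obeys the bound (31) uniformly in $n$. The assumption $\|r\|_\Sigma\le t^{-2}$ therefore holds on $[T_0,n]$ with a fixed $T_0$. Since $\Sigma$ is compactly embedded in $L^2$, a subsequence of $\Psi_n(T_0)$ converges in $L^2$. Continuous dependence in $L^2$ and weak lower semicontinuity of the $\Sigma$ norm give the solution of Theorem 2.

The accelerations are $\gamma N_2/4$ and $-\gamma N_1/4$. The kinetic energy $\gamma^2N_1N_2t^2/32$ is exactly compensated by the interaction energy $-\gamma N_1N_2\ell/4$. Since $N_2$ may be arbitrarily small, a soliton containing any fraction of the atoms short of all of them can accelerate forever without a background field.

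## V. Conclusion

Tail-free self-acceleration has been established for the unreduced MW-coupled system. Theorem 1 extends the exact fundamental solitons of Ref. [6] to arbitrary SOC in 1D and 2D, and excludes their exponential instability. Theorem 2 gives permanent acceleration with no background gradient. The restrictions derived in Sec. II explain the form of both results: with SOC the profile cannot be exactly rigid, and without the gradient part of the condensate must recoil.

Theorem 1 does not cover contact interactions or vortices, and its algebraic bound is weaker than Lyapunov stability. The stability of the pair in Theorem 2, and its extension to $K\ne0$, also remain open.
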